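\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diag}{Diag}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Flag surgeries from a Heegaard splitting]
{Surgeries of three-dimensional flag structures from a Heegaard splitting of the flag space}
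\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Falbel and
Mion-Mouton on the existence of surgeries of three-dimensional flag
structures. It rests on one explicit Morse function on the flag space.
We also shorten their constructions of Kleinian and non-Kleinian examples.
\end{abstract}

\maketitle

\section{Introduction}
Two flat conformal manifolds can always be joined by a geometric connected sum
\cite{Kul}, and so can two spherical CR manifolds \cite{BS}. Falbel and
Mion-Mouton \cite{FM} found a counterpart of this operation for flag
structures, in which the balls of the connected sum become genus two
handlebodies. Their construction follows the conformal one in using an
inversion to turn one of the two pieces inside out. Our purpose is to show that
the gluing needs no inversion. It suffices to split the model space into two
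halves, and to remove one half from each manifold.

\subsection{Flag structures in dimension three}
Let $\X$ be the space of pairs $(p,D)$, where $D$ is a line of the real
projective plane and $p$ is a point of $D$. The group $G=\mathrm{PGL}_3(\R)$
acts transitively on $\X$, and a \emph{flag manifold} is a manifold with a
$(G,\X)$-structure. All flag manifolds are assumed to be connected.

Fixing $p$ defines an \emph{$\alpha$-circle} of $\X$, and fixing $D$ a
\emph{$\beta$-circle}. The two circles through $x\in\X$ form the
\emph{$\alpha-\beta$ bouquet} $B(x)$. Every flag manifold inherits two
foliations from these circles, and a \emph{bouquet} in it consists of a compact
leaf of each, with exactly one common point. We call a bouquet
\emph{admissible} if some open neighbourhood of it has a flag embedding in
$\X$. Such an embedding sends it onto some $B(x)$.

\subsection{Surgery without inversions}
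The following is the main result of \cite{FM}, whose lettering of the theorems
we keep. Flag surgeries are recalled in Definition \ref{def-surgery}.

\begin{theoremintro}\label{thm-A}
Any two flag manifolds $M$ and $N$ admit a flag surgery along any two
admissible bouquets $B_M\subset M$ and $B_N\subset N$.
\end{theoremintro}

The proof in \cite{FM} starts from the description of the dynamics of $G$ on
compact subsets of $\X$ obtained in \cite{MM}. A limit argument in the Hausdorff
topology then yields an involution which exchanges the boundaries of two nested
handlebodies. This involution also exchanges the two foliations, and has to be
corrected by a second one.

We replace all of these steps by a direct computation, Lemma
\ref{lem-splitting}. It splits $\X$ into two genus two handlebodies, which a
diagonal flow shrinks onto two bouquets, one in each direction of time. The
first handlebody therefore fits in $M$, the second fits in $N$, and the gluing
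map is the identity (subsection \ref{sub-proofA}). The only result quoted is
the handle decomposition given by a Morse function.

The function we use is a classical height function on the flag manifold, see
\cite{DKV}. Handlebodies transverse to a loxodromic flow were constructed in
\cite[Lemma 3.1]{MM}, and a related surgery along solid tori appears in
conformal Lorentzian geometry in \cite{Fra}. It is already computed in
\cite[\S 3.3]{FM} that the two involutions compose to an element of $G$, which
suggests looking for that element directly.

\subsection{Combination of Kleinian flag manifolds}
A flag manifold is \emph{Kleinian} if it is the quotient of an open subset of
$\X$ by a discrete subgroup of $G$ acting freely and properly. The two
handlebodies removed in an arbitrary surgery are again complementary halves of
$\X$ (Lemma \ref{lem-holes}). This is the situation of Klein's combination
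theorem \cite[Chapter VII]{Mas}, whose ping-pong argument gives the next
statement in subsection \ref{sub-Kleinian}. The recursive construction of a
domain of discontinuity, made in \cite{FM} after \cite[\S 5.6]{KP}, is not
needed.

\begin{theoremintro}\label{thm-B}
If $M$ and $N$ are Kleinian, then so is every flag surgery of $M$ and $N$.
\end{theoremintro}

The Schottky flag manifolds of \cite{MM} are Kleinian, and a bouquet contained
in an open fundamental domain is admissible. Theorems \ref{thm-A} and
\ref{thm-B} have thus the following consequence.

\begin{corollaryintro}
Two Schottky flag manifolds have a Kleinian flag surgery along any two bouquets
lying in their fundamental domains.
\end{corollaryintro}

\subsection{Beyond Kleinian examples}
Let $\Sigma_k$ be the closed orientable surface of genus $k$. Following
\cite{KP,FG}, Falbel and Mion-Mouton obtain non-Kleinian structures by surgery
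on a double covering $\Sigma_3\times\Sone$ of a Kleinian manifold. We prove
this result in section \ref{sec-nonKleinian}, in the following form.

\begin{theoremintro}\label{thm-D}
There are flag structures $M_\theta$, $\theta\in\R$, on $\Sigma_3\times\Sone$,
which contain admissible bouquets and whose developing maps are coverings onto
their image. The structure $M_0$ is a double covering $F\colon M_0\to L$ of a
Kleinian flag manifold, and $F$ is injective on a neighbourhood of each
admissible bouquet.

Let $N$ be a Kleinian flag manifold with non-trivial holonomy, and $S$ be a flag
surgery of $M_\theta$ and $N$ along any two bouquets. Assume that either
\begin{enumerate}
\item[(a)] $\theta=0$ and $F$ is injective on the handlebody removed from
$M_0$, or
\item[(b)] $\theta$ is irrational.
\end{enumerate}
Then the developing map of $S$ is onto $\X$ and is not a covering map. Hence $S$
has no covering in common with a Kleinian flag manifold.
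\end{theoremintro}

Case (a) is the situation treated by the proof in \cite[\S\S 4.2--4.3]{FM}.
Here it applies to every admissible bouquet, and the holonomy of $N$ need not
contain a loxodromic element.

Our wording differs from that of \cite[Theorem D]{FM} for two reasons, which are
justified in subsection \ref{sub-hypotheses}. First, the double covering is
called virtually Kleinian there. This must mean that it covers a Kleinian
manifold, since a manifold covered by a Kleinian one is itself Kleinian.
Second, the statement there allows every surgery, and for the double covering
this fails with a non-compact $N$. We do not know whether the injectivity in (a)
can be dropped when $N$ is closed. Case (b) does allow every surgery, but the
holonomy of $M_\theta$ is then not discrete. These structures are explicit
versions of the deformations of \cite[\S 4.1]{FM}, suggested by Frances.

\section{Flag structures and a splitting of the flag space}

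\subsection{Flag structures}\label{sub-flag}
We write a flag as $[p,\xi]$, where $p$ and $\xi$ are orthogonal non-zero
vectors of $\R^3$, each taken up to scale, and $D=\xi^\bot$. In particular $\X$
is the quotient of $\mathrm{SO}(3)$ by a finite subgroup, so it is orientable
and $\pi_1(\X)$ is finite.

The rest of this subsection is not used for Theorem \ref{thm-A}. The bouquets of
$[p,\xi]$ and $[p',\xi']$ are disjoint exactly when $p\cdot\xi'\neq0$ and
$p'\cdot\xi\neq0$, and the two flags are then called \emph{opposite}. Two flag
morphisms from a connected manifold to $\X$ differ by an element of $G$. The
developing map of a flag manifold $M$ descends to its \emph{holonomy covering}
$\pi\colon\hat M\to M$, whose deck group is the holonomy group
$\Gamma\subset G$, and gives a $\Gamma$-equivariant map
$\delta\colon\hat M\to\X$. A Kleinian manifold can be written
$\Gamma\backslash\Omega$ with $\Omega$ connected, and then $\hat M=\Omega$.

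\begin{lemma}\label{lem-lift}
Let $\phi\colon U\to\X$ be a flag embedding of a connected open subset of $M$.
Then $\pi$ has a section $\sigma$ over $U$, and
$\delta\circ\sigma=\gamma\circ\phi$ for some $\gamma\in G$.
\end{lemma}
\begin{proof}
On a component $\hat U$ of $\pi^{-1}(U)$ we have
$\delta=\gamma\circ\phi\circ\pi$ with $\gamma\in G$. An element of $\Gamma$
preserving $\hat U$ thus fixes the open set $\delta(\hat U)$ pointwise, and is
trivial. Hence $\pi\colon\hat U\to U$ is bijective.
\end{proof}

\subsection{Dynamics of a diagonal flow on $\X$}
Fix real numbers $a_1>a_2>a_3$ and $0<\varepsilon<\min(a_1-a_2,a_2-a_3)$. The
group $g^t=\Diag(e^{a_1t},e^{a_2t},e^{a_3t})$ acts on $\X$ by
$g^t[p,\xi]=[g^tp,g^{-t}\xi]$. It fixes the six flags $x_{ij}=[e_i,e_j]$,
$i\neq j$, and preserves the bouquets $B^-=B(x_{31})$ and $B^+=B(x_{13})$. We
set
\[
 f[p,\xi]=q(p)-q(\xi),\qquad\text{where}\quad
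 q(v)=\frac{a_1v_1^2+a_2v_2^2+a_3v_3^2}{v_1^2+v_2^2+v_3^2}.
\]
Recall that a regular sublevel set of a Morse function on a closed manifold is
obtained by attaching one $k$-handle for each critical point of index $k$ that
it contains \cite[Chapter 3]{Mat}.

\begin{lemma}\label{lem-splitting}
Every $c\in[-\varepsilon,\varepsilon]$ is a regular value of $f$, and:
\begin{enumerate}
\item $\{f\leq c\}$ and $\{f\geq c\}$ are genus two handlebodies, whose
interiors contain $B^-$ and $B^+$ respectively;
\item if $O^\pm$ are open neighbourhoods of $B^\pm$, then
$\{f\leq c\}\subset g^t(O^-)$ and $\{f\geq c\}\subset g^{-t}(O^+)$ for all large
$t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exchanging $p$ and $\xi$ changes the signs of $f$ and $t$, so we only consider
$\{f\leq c\}$. For a unit vector $v$,
\[
 \frac{d}{dt}\Big|_{t=0}q(g^tv)=2\sum_{i<j}(a_i-a_j)^2v_i^2v_j^2 .
\]
Hence $f$ has positive derivative along the flow, except at the flags $x_{ij}$.
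Let $k$ be the third index. In the chart
$[e_i+ue_k+we_j,\ e_j+ve_k-(w+uv)e_i]$ centred at $x_{ij}$,
\[
 f=(a_i-a_j)+(a_k-a_i)u^2+(a_j-a_k)v^2+2(a_j-a_i)w^2+\text{higher order terms}.
\]
So $f$ is a Morse function and $c$ is a regular value. The critical points below
$c$ are $x_{31}$, $x_{32}$ and $x_{21}$, of indices $0$, $1$ and $1$. The
orientable manifold $\{f\leq c\}$ is thus a ball with two $1$-handles.

As $t\to+\infty$, the orbit of $x=[p,\xi]$ tends to $x_{ij}$, where $p_i$ is the
first non-zero coordinate of $p$ and $\xi_j$ is the last non-zero coordinate of
$\xi$. This limit lies below $c$ exactly when $i=3$ or $j=1$, that is, when
$x\in B^-$. Since $f$ is non-decreasing along orbits, $f<c$ on $B^-$, and the
compact sets $g^{-t}\{f\leq c\}$ decrease with $t$ and have intersection $B^-$.
They are therefore contained in $O^-$ for large $t$.
\end{proof}

\section{Flag surgeries and Kleinian examples}

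\subsection{Definition}
We recall \cite[Definition 3.1]{FM}.

\begin{definition}\label{def-surgery}
A flag manifold $S$ is a \emph{flag surgery of $M$ and $N$ along the bouquets
$B_M$ and $B_N$} if one can find neighbourhoods $K_M\subset U_M$ of $B_M$ and
$K_N\subset U_N$ of $B_N$, and flag embeddings
$j_M\colon M\setminus K_M\to S$ and $j_N\colon N\setminus K_N\to S$, such that:
\begin{enumerate}
\item $K_M$ and $K_N$ are genus two handlebodies, while $U_M$ and $U_N$ are open
and have flag embeddings in $\X$;
\item the images $M'$ and $N'$ of $j_M$ and $j_N$ cover $S$, their intersection
is $V=j_M(U_M\setminus K_M)\cap j_N(U_N\setminus K_N)$, and $\partial M'$ is
isotopic to $\partial N'$ across $V$.
\end{enumerate}
\end{definition}

As in \cite[\S 3.1]{FM}, the last condition is understood to mean that $V$ is a
product $\Sigma_2\times(0,1)$ lying between these two surfaces, which is an
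exterior collar of $K_M$ in $M$ and of $K_N$ in $N$. Its middle surface $\Sigma$
then bounds handlebodies $H_M\supset K_M$ in $M$ and $H_N\supset K_N$ in $N$,
and
\[
 S=(M\setminus\Int H_M)\cup_\Sigma(N\setminus\Int H_N).
\]
We call $H_M$ and $H_N$ the \emph{removed handlebodies}.

\subsection{Proof of Theorem \ref{thm-A}}\label{sub-proofA}
Since $G$ is transitive on $\X$, there are flag embeddings in $\X$ of
neighbourhoods of $B_M$ and $B_N$ which send these bouquets to $B^-$ and $B^+$.
Compose them with $g^t$ and $g^{-t}$ for a large $t$. By Lemma
\ref{lem-splitting}, their images now contain $\{f\leq\varepsilon\}$ and
$\{f\geq-\varepsilon\}$, which we regard as subsets of $M$ and of $N$
respectively. Put
\[
 K_M=\{f\leq-\varepsilon\}\subset U_M=\{f<\varepsilon\}\subset M,\qquad
 K_N=\{f\geq\varepsilon\}\subset U_N=\{f>-\varepsilon\}\subset N.
\]
By the same lemma, $K_M$ and $K_N$ are genus two handlebodies and are
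neighbourhoods of $B_M$ and $B_N$.

Both $U_M\setminus K_M$ and $U_N\setminus K_N$ are the open subset
$V=\{|f|<\varepsilon\}$ of $\X$. Let $S$ be obtained by gluing $M\setminus K_M$
to $N\setminus K_N$ by the identity of $V$. If a sequence of $V$ tends to a
point outside $V$, then $f\to\varepsilon$ along it when this point is in
$M\setminus K_M$, and $f\to-\varepsilon$ when it is in $N\setminus K_N$. No
sequence does both, so $S$ is Hausdorff. The two flag atlases agree on $V$ and
make $S$ a flag manifold. Finally, the closure $\{|f|\leq\varepsilon\}$ of $V$
in $S$ contains no critical point of $f$. It is thus a product, with ends
$\partial M'=\{f=-\varepsilon\}$ and $\partial N'=\{f=\varepsilon\}$, and $S$ is
a flag surgery. \qed

\medskip
This surgery can be made inside any given neighbourhoods of $B_M$ and $B_N$.

\subsection{Kleinian flag manifolds by surgery}\label{sub-Kleinian}
We first observe that every surgery comes from a splitting of $\X$.

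\begin{lemma}\label{lem-holes}
For any flag surgery, there are flag embeddings $\phi_M$ of $K_M\cup V$ and
$\phi_N$ of $K_N\cup V$ in $\X$ which agree on $V$. The sets $H_1=\phi_M(H_M)$
and $H_2=\phi_N(H_N)$ then satisfy $H_2=\X\setminus\Int H_1$.
\end{lemma}
\begin{proof}
On the connected set $V$, the embeddings of $U_M$ and $U_N$ differ by an element
of $G$, by which we modify one of them. Then $H_1$ and $H_2$ are compact
connected three-manifolds lying on the two sides of their common boundary. Their
interiors are distinct components of the complement of this surface. Their union
is open and closed, hence is $\X$.
\end{proof}

We identify $\Sigma$ with $H_1\cap H_2$. Suppose that
$N=\Gamma_2\backslash\Omega_2$ is Kleinian. By Lemma \ref{lem-lift}, after
moving $(\Gamma_2,\Omega_2)$ by an element of $G$, the map $\phi_N$ is a section
of $\Omega_2\to N$. The translates of $H_2$ by $\Gamma_2$ are then pairwise
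disjoint. The same applies to $H_1$ if $M=\Gamma_1\backslash\Omega_1$ is
Kleinian. In each case we obtain
\begin{equation}\label{eq-pingpong}
 \gamma(H_i)\subset\Int H_{3-i}\qquad
 \text{for all }\gamma\in\Gamma_i\setminus\{1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $P_i=\Omega_i\setminus\Gamma_i\cdot\Int H_i\subset H_{3-i}$, so that the two
sides of $\Sigma$ in $S$ are the $\Gamma_i\backslash P_i$. Let $\Gamma$ be the
abstract free product $\Gamma_1*\Gamma_2$, which acts on $\X$. The quotient
$Y_i$ of $\Gamma\times P_i$ by $(\omega\gamma,x)\sim(\omega,\gamma x)$,
$\gamma\in\Gamma_i$, is a principal $\Gamma$-covering of
$\Gamma_i\backslash P_i$ with boundary $\Gamma\times\Sigma$. Gluing $Y_1$ to
$Y_2$ along this boundary gives a principal $\Gamma$-covering $Y\to S$, on which
$d(\omega,x)=\omega x$ is an equivariant flag morphism to $\X$.

We claim that $d$ is injective. By equivariance, it suffices to show that if
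$\omega x=y$ with $x\in P_i$ and $y\in P_j$, then $(\omega,x)\in Y_i$ and
$(1,y)\in Y_j$ are the same point of $Y$. Absorbing letters into $x$ and $y$, we
may assume that the reduced word $\omega$ neither ends in $\Gamma_i$ nor begins
in $\Gamma_j$. If $\omega\neq1$, we apply \eqref{eq-pingpong} letter by letter
to $x\in H_{3-i}$ and find $\omega x\in\Int H_j$, which contradicts $y\in P_j$.
So $\omega=1$ and $x=y$, and either $i=j$ or $x\in H_1\cap H_2=\Sigma$. This
proves the claim.

Thus $\Gamma$ acts on the open set $d(Y)$ as it does on $Y$, freely and
properly. It is therefore a discrete subgroup of $G$, and
$S=\Gamma\backslash d(Y)$.
\end{proof}

\section{Non-Kleinian flag structures}\label{sec-nonKleinian}

\subsection{A suitable covering}
Let $\Omega_0=\X\setminus(B^-\cup B^+)$ and $g=g^1$. By the proof of Lemma
\ref{lem-splitting}, each orbit of the flow in $\Omega_0$ crosses the genus two
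surface $\{f=0\}$ once and transversally. Hence
$\Omega_0\simeq\Sigma_2\times\R$ with the flow acting by translation, and
$L=\gen{g}\backslash\Omega_0$ is Kleinian.

Let $I$ be the open segment $\{p_2=0,\ p_1p_3<0\}$, which joins $[e_1]$ to
$[e_3]$ in the projective plane, and let $T=\{(p,D)\in\X\mid p\in I\}$. This is
a two-sided surface, closed in $\Omega_0$ and invariant under the flow. The
$\beta$-circle of a line $D$ lies in $\Omega_0$ exactly when $D$ avoids $[e_1]$
and $[e_3]$. It then crosses $T$ once if $D$ meets $I$, and misses $T$
otherwise. The intersection number with $T$ thus defines a connected infinite
cyclic covering $E\to\Omega_0$. Let $\tau$ generate its deck group. The flow
lifts to a flow of $E$ commuting with $\tau$, still denoted by $g^t$, and we set
\[
 M_\theta=\gen{g,\ \tau^2g^\theta}\backslash E .
\]

\begin{lemma}\label{lem-Mtheta}
The manifolds $M_\theta$ have the properties listed in the first paragraph of
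Theorem \ref{thm-D}.
\end{lemma}
\begin{proof}
Write $E=\Sigma_\infty\times\R$, where $\Sigma_\infty$ covers $\Sigma_2$, and
choose a smooth function $\chi$ on $\Sigma_\infty$ with $\chi\circ\tau=\chi+1$.
The map $(s,t)\mapsto(s,t-\theta\chi(s)/2)$ commutes with $g$ and conjugates
$\tau^2g^\theta$ to $\tau^2$. So $M_\theta$ is diffeomorphic to
$(\gen{\tau^2}\backslash\Sigma_\infty)\times\Sone=\Sigma_3\times\Sone$. Its
developing map is the universal covering of $\Omega_0$, its holonomy group is
$\gen{g,g^\theta}$, and $M_0$ is a double covering of $L$.

The covering $E$ is trivial over $\Omega_0\setminus T$, and the flow preserves
each sheet. Hence $M_\theta$ contains two disjoint copies of the open subset
$R=\gen{g}\backslash(\Omega_0\setminus T)$ of $L$. The flag
$x=[e_1+e_3,e_1-e_3]$ is opposite to $x_{13}$, to $x_{31}$ and to $g^nx$ for all
$n\neq0$, and its line misses $I$. A small neighbourhood of $B(x)$ thus embeds
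in $R$, which gives admissible bouquets in $M_\theta$.

Lastly, by Lemma \ref{lem-lift}, an admissible bouquet $B_M\subset M_0$ lifts to
$\gen{\tau^2}\backslash E$ and develops injectively onto a bouquet
$B\subset\Omega_0$. The $\beta$-circle of $B$ then crosses $T$ an even number of
times. Its line therefore misses $I$, and $B$ misses $T$. So $B_M$ lies in one
of the two copies of $R$, on which $F$ is injective.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm-D}}
Write $M=M_\theta$. By Lemmas \ref{lem-lift} and \ref{lem-holes} we may assume
that $\phi_M$ is a branch of the above developing map of $M$, so that
$H_1\subset\Omega_0$, and that $N=\Gamma_2\backslash\Omega_2$ is normalized as
in \eqref{eq-pingpong}. Let $W$ be the image of a developing map of $S$ having
$\phi_M|_V=\phi_N|_V$ as a branch.

A handlebody is a regular neighbourhood of a graph, so paths with endpoints
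outside its interior can be pushed off that interior. Hence
$M\setminus\Int H_M$ and $N\setminus\Int H_N$ are connected and carry the
fundamental groups of $M$ and $N$. It follows that the holonomy group of $S$,
which preserves $W$, contains $g$, $g^\theta$ and $\Gamma_2$. It also follows
that $W$ contains the developed image of every point of $\hat M$ lying over
$M\setminus\Int H_M$.

Take $\gamma\in\Gamma_2\setminus\{1\}$. By \eqref{eq-pingpong} we have
$\X=H_1\cup\gamma^{-1}(H_1)$, so $W=\X$ as soon as $H_1\subset W$. We check this
inclusion in both cases.
\begin{enumerate}
\item[(a)] Let $\hat H\subset\hat M=\gen{\tau^2}\backslash E$ be the lift of
$H_M$ which develops onto $H_1$. Then $\tau\hat H$ also develops onto $H_1$, and
it lies over $M\setminus H_M$ because $F$ is injective on $H_M$.
\item[(b)] The orbit of any $x\in H_1$ leaves the compact set $H_1$, hence meets
$\Sigma\subset W$. Since $W$ is open and $\Z+\theta\Z$ is dense, $g^tx\in W$ for
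some $t\in\Z+\theta\Z$. Thus $x\in W$.
\end{enumerate}

The group $\pi_1(S)$ is infinite, since the holonomy contains $g$, so the
universal covering of $S$ is not compact. As $\X$ is compact with finite
fundamental group, the developing map is not a covering map. On the other hand,
a flag manifold sharing a covering with $\Gamma\backslash\Omega$ has the
universal covering of $\Omega$ as a developing map. This concludes the proof.
\qed

\subsection{On the hypotheses of Theorem \ref{thm-D}}\label{sub-hypotheses}
We finally justify the two comments made in the introduction. The preceding
proofs do not depend on this subsection.

\begin{remark}
A flag manifold $M$ covered by a Kleinian one is Kleinian. Indeed, there is then
a covering flag morphism $r\colon\Omega\to M$ with $\Omega\subset\X$ open and
connected, and the universal covering of $\Omega$ is a developing map of $M$. By
equivariance, the holonomy group acts on $\Omega$ by deck transformations of
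$r$, transitively on each fibre.
\end{remark}

Now let $\hat\Omega\to\Omega_0$ be any connected double covering, with deck
involution $\tau$, and let $M=\gen{g}\backslash\hat\Omega$. Both $M_0$ and the
manifold of \cite[\S 4.2]{FM} are of this form.

\begin{proposition}
Let $B_M\subset M$ be an admissible bouquet which injects in $L$. There are a
non-compact Kleinian flag manifold $N$, with holonomy generated by a loxodromic
element, and a flag surgery of $M$ and $N$ along $B_M$ and a bouquet of $N$,
whose developing map is not onto $\X$.
\end{proposition}
\begin{proof}
Choose $H_M$ as in subsection \ref{sub-proofA}, small enough to inject in $L$. A
lift $\hat H\subset\hat\Omega$ develops onto a set $H_1\subset\Omega_0$ whose
translates by $\gen g$ are disjoint, and $H_2=\X\setminus\Int H_1$ is a genus
two handlebody containing $B^\pm$ in its interior. Let $b$ be a small closed
ball of flags whose bouquets lie in $\Int H_1$.

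On the set of flags opposite to $x_{31}$, the maps $g^t$ converge locally
uniformly to $x_{13}$ as $t\to+\infty$, and symmetrically as $t\to-\infty$.
Hence
\[
 Z=\{x_{13},x_{31}\}\cup\bigcup_{n\neq0}g^n(b)
\]
is a compact set of flags whose bouquets lie in $\Int H_2$. Pick opposite flags
$y^\pm\in\Int b$. They are opposite to every flag of $Z$. As $G$ is transitive
on opposite pairs, some conjugate $h^t$ of the flow $g^t$ has $y^+,y^-$ in place
of $x_{13},x_{31}$. Let $\Omega_h=\X\setminus(B(y^+)\cup B(y^-))$. For $h=h^t$
with $t$ large, the translates of $H_2\subset\Omega_h$ by $\gen h$ are disjoint,
and $h^k(Z)\subset b$ for all $k\neq0$.

Let $S_1$ be the surgery of $M$ and $N_1=\gen{h}\backslash\Omega_h$ which
removes $H_M$ and $H_2$. Let $S=S_1\setminus b'$, where $b'\subset\tau(H_M)$ is
the ball corresponding to $b$. With $\Gamma=\gen{g,h}$, the developing image of
$S$ lies in the union of the translates by $\Gamma$ of
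\[
 \Omega_0\setminus\gen{g}b\qquad\text{and}\qquad
 \Omega_h\setminus\gen{h}\Int H_2 .
\]
By induction on the length of words, $\Gamma x_{13}\subset\gen{h}Z$. This last
set is contained in $Z\cup b$ and in $\gen{h}\Int H_2$, so it misses both sets
above. The developing map of $S$ thus omits $x_{13}$.

It remains to see that $S$ is a surgery. Let $\hat c\subset\Int\tau\hat H$ be a
ball containing the lift of $b$ in its interior. Join $\hat H$ to $g\hat c$ by
an arc in $\hat\Omega$ whose interior misses $\tau\hat H$ and all the
$g^n\hat H$ and $g^n\hat c$. This is possible because their union is a locally
finite disjoint union of handlebodies and balls. By general position we may
assume that the arc injects in both $M$ and $\Omega_0$. A thin tube around it
forms with $g\hat c$ a ball $\Phi$, attached to $\hat H$ along a disc, and
$\hat H\cup\Phi$ injects in both $M$ and $\Omega_0$.

We can therefore transfer $\Phi$ from the $M$ side of $S_1$ to its $N_1$ side.
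This presents $S_1$ as the surgery along $B_M$ and $B^+$ which removes the genus
two handlebodies $H_M\cup\Phi$ and $\overline{H_2\setminus\Phi}$. The ball $b'$
now lies on the $N_1$ side, where it is $g(b)$. So $S$ is a surgery of $M$ and
$N=N_1\setminus g(b)$, which is Kleinian with holonomy $\gen h$.
\end{proof}

\end{document}
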